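\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Msp}{\mathcal{M}}
\newcommand{\Hilb}{\mathcal{H}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\lfb}{[\![}
\newcommand{\rfb}{]\!]}
\newcommand{\phim}[1]{\phi^{\mathrm{mon}}_{#1}}
\DeclareMathOperator{\BPS}{BPS}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Ch}{Ch}
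\DeclareMathOperator{\HO}{H}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Gl}{GL}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\supp}{supp}

\title[BPS invariants via Morsification]{BPS invariants of finite-dimensional Jacobi algebras via Morsification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Davison's theorem that the BPS cohomology of a finite-dimensional Jacobi algebra is self-dual, lies in degree zero, and satisfies a dimension formula. The proof uses no form of the integrality theorem. We perturb the potential until the algebra becomes semisimple. The BPS invariants then count simple modules, and the dimension formula is Wedderburn's theorem. The same argument shows that every finite-dimensional Jacobi algebra of a symmetric quiver is a degeneration of a semisimple algebra, and it identifies the missing terms in Davison's inequality for algebraic Jacobi algebras.
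\end{abstract}

\maketitle

\section{Introduction}

\subsection{BPS invariants of finite-dimensional Jacobi algebras}
Let $Q$ be a finite symmetric quiver, let $W$ be a polynomial or convergent potential on it, and let $A$ be the resulting algebraic or analytic Jacobi algebra. For each dimension vector $\gamma$, cohomological Donaldson--Thomas theory \cite{DM} provides a cohomologically graded monodromic mixed Hodge structure $\BPS_{A,\gamma}$. It is built from the vanishing cycles of $\Tr(W)$, applied to the intersection complex of the moduli space of semisimple $\CC Q$-modules (see Definition \ref{BPSdef}). Its Euler characteristic $\omega_{A,\gamma}$ is the numerical BPS invariant.

In general these numbers can have either sign, and infinitely many of them can be nonzero. The main theorem of \cite{Dav} says that finite-dimensional Jacobi algebras behave much better.\footnote{Symmetry of $Q$ is the standing hypothesis of \cite[Sec.3]{Dav}, where the invariants are defined and the theorem is proved. Example \ref{nonsym} shows that it cannot be dropped.}

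\begin{thmx}[{Davison \cite[Thm.B, Sec.3.3]{Dav}}]
\label{ThmA}
Assume that $A$ is finite-dimensional.
\begin{enumerate}
\item Each $\BPS_{A,\gamma}$ is Verdier self-dual and lies in cohomological degree zero. Hence its weight polynomial and Hodge spectrum have nonnegative coefficients, and $\omega_{A,\gamma}=\dim(\BPS_{A,\gamma})$ is positive unless $\BPS_{A,\gamma}=0$.
\item If $|\gamma|>\dim(A)$ then $\BPS_{A,\gamma}=0$.
\item We have $\dim(A)\geq\sum_\gamma|\gamma|^2\omega_{A,\gamma}$, with equality in the analytic case.
\end{enumerate}
\end{thmx}

The proof in \cite{Dav}, which is the only one we know of, obtains (3) by identifying the vanishing cycle cohomology of framed moduli spaces with an exterior algebra and locating its top degree. That identification is the cohomological integrality theorem, and most of the work lies there. It requires the theorem of Meinhardt and Reineke \cite{MR}, its lift to an isomorphism of mixed Hodge modules, the compatibility of the Thom--Sebastiani isomorphism with symmetric powers \cite{DM}, and an extension of these results to analytic potentials \cite[Sec.2.5, Sec.3.1]{Dav}. We prove Theorem \ref{ThmA} without any of them.

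\subsection{Morsification}
Consider the one loop quiver with $W=X^{d+1}$, so that $A=\CC[X]/X^d$. The invariant $\omega_{A,1}=d$ is a Milnor number. If we add a small linear term to $W$, the critical point breaks into $d$ nondegenerate ones, and $A$ deforms to $\CC^d$. We show that the same happens in general, with matrix algebras in place of $\CC$.

Let $m_\gamma$ be the variant of $\omega_{A,\gamma}$ in which vanishing cycles are counted at every semisimple $A$-module, whatever the value of $\Tr(W)$ there (see \eqref{mdef}). We will see that $m_\gamma\geq\omega_{A,\gamma}$, with equality in the analytic case. So part (3) of Theorem \ref{ThmA} follows from the next statement.

\begin{thmx}
\label{ThmB}
Assume that $A$ is finite-dimensional. Then $A$ is a degeneration of the semisimple algebra $\prod_\gamma\Mat_{|\gamma|}(\CC)^{m_\gamma}$. In particular
\[
\dim(A)=\sum_\gamma|\gamma|^2m_\gamma.
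\]
\end{thmx}

Here $A$ is a \textit{degeneration} of $B$ if structure constants for $A$ are a limit of structure constants for $B$.

The proof rests on two computations of Hessians. First, the regular module of $A$ is a nondegenerate critical point of $\Tr(W)$ on a noncommutative Hilbert scheme, so it survives every small perturbation of $W$. Second, since $Q$ is symmetric, a small perturbation splits all extensions between simple modules. Besides the formal properties of vanishing cycles and of quiver moduli spaces, we quote two classical theorems. The decomposition theorem is used to split off a single summand, and the index formula for vanishing cycles is used to show that Milnor numbers are conserved.

\subsection{Semisimple deformations of contraction algebras}
Computing a Milnor number by perturbation is classical \cite[App.B]{Mil}, and Bryan, Katz and Leung \cite[Sec.2]{BKL} obtain the Gopakumar--Vafa invariants of a flopping curve in the same way. For the contraction algebra of such a curve, the dimension formula is due to Toda \cite[Thm.1.1]{Toda}. The strategy we follow was suggested in that setting by Hua and Toda \cite[Sec.1.2, Sec.4]{HT}. They showed that a generic deformation of the flop has a semisimple contraction algebra, and pointed out that flatness of the deformation would explain Toda's formula.

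Semisimple deformations were later constructed for explicit potentials of types $A$ and $D$ by Jelisiejew and Smoktunowicz \cite{JS}, and of type $E_6$ by Smoktunowicz and Smoktunowicz \cite{SS} and by Pan \cite{Pan}. Pan perturbs the potential explicitly, and matches the matrix blocks with Donaldson--Thomas invariants. Karmazyn and Pan \cite{KP}, and independently Bi \cite{Bi}, proved flatness and the uniqueness of the semisimple deformation for contraction algebras of smooth threefold flops. These arguments use either a normal form or a flop, and neither is available in the generality of Theorem \ref{ThmA}.

We also borrow the following ideas. The deduction of Theorem \ref{ThmA}(1) from finiteness of supports is Davison's. The bound on the dimension of cyclic $A$-modules drives the proofs of the dimension formula in both \cite{HT} and \cite{Dav}. The summand in Lemma \ref{support} is the easy leading term of the decomposition in \cite{MR}. Proving flatness by deforming the regular module is a standard device, see \cite{Et}.

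\subsection{Plan of the paper}
Section \ref{background} collects what we need about vanishing cycles and quiver representations. In Section \ref{BPSsec} we recall the definition of the BPS invariants and prove parts (1) and (2) of Theorem \ref{ThmA}. In Section \ref{Morsesec} we perturb the potential, and prove Theorem \ref{ThmB} and part (3).

\section{Background on vanishing cycles and quiver representations}
\label{background}

\subsection{Vanishing cycles}
All spaces carry the classical topology, and all functors are derived. For a holomorphic function $g$ on a complex space $U$, let $\phi_g$ be the vanishing cycle functor, shifted so as to preserve perverse sheaves. We regard its values as complexes on $U$ supported in $g^{-1}(0)$. We use the following standard facts; see \cite{MS} for the first three, and \cite{Sai}, \cite[Sec.2]{DM} for the last.
\begin{itemize}
\item[(V1)] The functor $\phi_g$ commutes with proper direct image.
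\item[(V2)] If $U$ is a manifold then $\phi_g\QQ_U[\dim U]$ is supported on $\crit(g)$. Its stalk at a nondegenerate critical point in $g^{-1}(0)$ is $\QQ$.
\item[(V3)] A perverse sheaf with support of dimension $e$ has cohomology sheaves only in degrees $-e,\ldots,0$.
\item[(V4)] The functor $\phi_g$ lifts to an exact functor $\phim{g}$, with values in monodromic mixed Hodge modules, which commutes with Verdier duality.
\end{itemize}

The decomposition theorem \cite[Thm.6.2.5]{BBD} says that if $q$ is a proper morphism of varieties with smooth source, then $q_*\QQ$ is a direct sum of shifts of simple perverse sheaves. The index formula is due to Dubson, Ginsburg, L\^e and Sabbah. We use it in the following form.

\begin{theorem}[{\cite[Thm.2.1, Prop.2.6]{Mas}}]
\label{index}
Let $\mathcal{P}$ be a perverse sheaf on an open set $B\subset\CC^m$. Let $\Ch(\mathcal{P})$ be its characteristic cycle, an effective analytic cycle of dimension $m$ in $T^*B$, and let $g\in\OO(B)$. Then $x\in\supp(\phi_{g-g(x)}\mathcal{P})$ if and only if the graph of $dg$ meets $\Ch(\mathcal{P})$ above $x$. If this intersection point is isolated, its multiplicity is the Euler characteristic of the stalk $(\phi_{g-g(x)}\mathcal{P})_x$.
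\end{theorem}

\subsection{Quivers and potentials}
The quiver $Q$ has vertex set $Q_0$, arrow set $Q_1$, and source and target maps $s,t$. Symmetry means that the number of arrows $i\to j$ equals the number of arrows $j\to i$ for all $i,j$. Let $\CC Q\subset\CC\lfb Q\rfb$ be the path algebra and its completion, and let $\mm\subset\CC\lfb Q\rfb$ be the ideal generated by the arrows. For a series $u=\sum_pu_pp$ in the paths $p$, and for $R>0$, put
\[
\|u\|_R=\sum_p|u_p|R^{|p|}.
\]
The algebra $\CC\{Q\}$ of convergent series consists of those $u$ for which some $\|u\|_R$ is finite.

We represent a potential by an element $W$ of $\CC Q$ (the algebraic case) or of $\CC\{Q\}\cap\mm$ (the analytic case). Paths that are not cycles contribute nothing to traces or to the cyclic derivatives $\partial W/\partial a$. In the algebraic case $A=\CC Q/\langle\partial W/\partial a\mid a\in Q_1\rangle$. In the analytic case $A=\CC\{Q\}/(\overline{I}\cap\CC\{Q\})$, where $\overline{I}\subset\CC\lfb Q\rfb$ is the closed ideal generated by the $\partial W/\partial a$. From now on $W$ is fixed, and
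\[
N:=\dim(A)<\infty.
\]

\subsection{Spaces of quiver representations}
By a module we mean a finite-dimensional left $\CC Q$-module. For $\gamma\in\NN^{Q_0}$ put $|\gamma|=\sum_i\gamma_i$, and let $\Gl_\gamma=\prod_i\Gl_{\gamma_i}(\CC)$ act on $\Aff_\gamma=\prod_a\Hom(\CC^{\gamma_{s(a)}},\CC^{\gamma_{t(a)}})$. We refer to \cite{King,ER} for the following facts. The affine quotient $\pi\colon\Aff_\gamma\to\Msp_\gamma$ sends a module to its semisimplification. The simple modules form a smooth open subset $\Msp^{\mathrm{s}}_\gamma\subset\Msp_\gamma$, over which $\pi$ is a principal $\Gl_\gamma/\CC^*$-bundle. The noncommutative Hilbert scheme
\[
\Hilb_\gamma=\{(\rho,v)\in\Aff_\gamma\times\CC^{|\gamma|}\mid v\textrm{ generates }\rho\}/\Gl_\gamma
\]
is the base of a principal $\Gl_\gamma$-bundle, so it is smooth, and irreducible if nonempty. The natural map $q\colon\Hilb_\gamma\to\Msp_\gamma$ is projective. Over $\Msp_\gamma^{\mathrm{s}}$ it is a $\PP^{|\gamma|-1}$-bundle, since every nonzero vector generates a simple module.

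For $\rho,\xi\in\Aff_\gamma$, let $\rho_\xi$ be the self-extension of $\rho$ given by
\[
\rho_\xi(u)=\begin{pmatrix}\rho(u)&D_\xi u\\0&\rho(u)\end{pmatrix},\qquad D_\xi u:=\frac{d}{dz}\Big|_{z=0}(\rho+z\xi)(u).
\]
The standard projective resolution shows that $\xi\mapsto\rho_\xi$ identifies the normal space to the orbit of $\rho$ with $\Ext^1_{\CC Q}(\rho,\rho)$. It also shows that modules $M,M'$ of dimension vectors $\gamma,\gamma'$ satisfy
\begin{equation}
\label{euler}
\dim\Hom_{\CC Q}(M,M')-\dim\Ext^1_{\CC Q}(M,M')=\sum_i\gamma_i\gamma'_i-\sum_a\gamma_{s(a)}\gamma'_{t(a)}.
\end{equation}

\subsection{Modules of bounded radius}
A perturbation of $W$ may create critical points far away from the $A$-modules. We discard these in a way that is compatible with direct sums and subquotients.

For $\rho\in\Aff_\gamma$ let $\|\rho\|$ be the largest of the operator norms $\|\rho(a)\|$, for $a\in Q_1$. The \textit{radius} of a module is the infimum of $\|\rho\|$ over its orbit. In a short exact sequence, the radius of the middle term is the maximum of the other two radii. Indeed, operator norms do not increase on passing to submodules and quotients with the induced Hermitian metrics, and conversely the off-diagonal block of an extension can be made arbitrarily small by conjugation. So the radius depends only on the semisimplification.

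Let $U_\gamma(R)\subset\Msp_\gamma$ be the set of points of radius less than $R$. Its preimage in $\Aff_\gamma$ is the union of the translates of the ball $\|\rho\|<R$. Since $\pi$ is a topological quotient map \cite{Nee}, the set $U_\gamma(R)$ is open. As the image of that ball, it is relatively compact in $U_\gamma(2R)$.

Let $W'$ be a series with $\|W'\|_R<\infty$. Then $\Tr(W')$ converges uniformly to a holomorphic function on $U_\gamma(R)$, where it satisfies
\begin{equation}
\label{bound}
|\Tr(W')|\leq|\gamma|\cdot\|W'\|_R.
\end{equation}
The series $\partial W'/\partial a$ act on every module of radius less than $R$. If they all act by zero, we say that the module \textit{satisfies the relations} of $W'$. On $\Aff_\gamma$ we have $d\Tr(W')_\rho(\xi)=\sum_a\Tr(\xi(a)\rho(\partial W'/\partial a))$. This formula and its derivative give:
\begin{itemize}
\item[(C1)] The point $\rho$ is critical for $\Tr(W')$ if and only if it satisfies the relations of $W'$. The same holds for points $(\rho,v)$ of $\Hilb_\gamma$.
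\item[(C2)] At a critical point $\rho$, a vector $\xi$ lies in the kernel of the Hessian if and only if $\rho_\xi$ satisfies the relations of $W'$.
\end{itemize}

\begin{lemma}
\label{radius}
There is an $r>0$ with $\|W\|_{2r}<\infty$ such that every $A$-module has radius less than $r$, and every module of radius less than $2r$ satisfying the relations of $W$ is an $A$-module. In the analytic case $\CC Q\to A$ is surjective and all $A$-modules are nilpotent.
\end{lemma}
\begin{proof}
In the algebraic case, take $r$ larger than the radii of the finitely many simple $A$-modules.

In the analytic case, each $\CC\lfb Q\rfb/(\overline{I}+\mm^n)$ is a quotient of $A$. So the chain $\overline{I}+\mm^n$ stabilises, and since its intersection is $\overline{I}$ we get $\mm^n\subset\overline{I}$ for some $n$. Thus $\CC Q\to A$ is surjective, and the $A$-modules are the nilpotent modules satisfying the relations. They have radius zero.

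Write each path $p$ of length $n$ as a finite sum of terms $u(\partial W/\partial a)v$, with $u,v\in\CC Q$, plus a remainder $h_p\in\mm^{n+1}$. The remainder is convergent, so $\|h_p\|_R=O(R^{n+1})$ as $R\to0$. Choose $r$ with $\|W\|_{2r}<\infty$ and $\|h_p\|_{2r}\leq\frac12(2r)^n$ for all such $p$. Suppose that $\|\rho\|<2r$ and that $\rho$ satisfies the relations, and put $c=\max_{|p|=n}\|\rho(p)\|$. A path of length $l\geq n$ acts with norm at most $c(2r)^{l-n}$, so
\[
\|\rho(p)\|=\|\rho(h_p)\|\leq c(2r)^{-n}\|h_p\|_{2r}\leq c/2
\]
whenever $|p|=n$. Hence $c=0$ and $\rho$ is nilpotent.
\end{proof}

We fix such an $r$. If $\|W'\|_{2r}<\infty$, a \textit{$W'$-module} means a module of radius less than $r$ satisfying the relations of $W'$. The $W'$-modules are closed under subquotients and finite direct sums, and the $W$-modules are exactly the $A$-modules.

\section{Cohomological BPS invariants}
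\label{BPSsec}

\subsection{Supports}
If $\Msp^{\mathrm{s}}_\gamma\neq\emptyset$, let $\IC_\gamma$ be the intersection complex of $\Msp_\gamma$. It is a perverse sheaf, and underlies a monodromic mixed Hodge module which is normalised by a half Tate twist to be self-dual. If $\Msp^{\mathrm{s}}_\gamma=\emptyset$, put $\IC_\gamma=0$. For $g$ holomorphic near $x\in\Msp_\gamma$, define the Milnor number
\[
\mu(g,x)=\chi\big((\phi_{g-g(x)}\IC_\gamma)_x\big).
\]

\begin{lemma}
\label{support}
Let $g$ be holomorphic on an open set $U\subset\Msp_\gamma$, and let $C\subset q^{-1}(U)$ be the critical locus of $gq$.
\begin{enumerate}
\item For every $c\in\CC$, the perverse sheaf $\phi_{g-c}\IC_\gamma$ is supported in $q(C)$.
\item If $q(C)$ is finite and $\dim(C\cap q^{-1}(x))<|\gamma|-1$, then $\mu(g,x)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $\Msp^{\mathrm{s}}_\gamma\neq\emptyset$. Over this set $q$ is a $\PP^{|\gamma|-1}$-bundle, so $R^0q_*\QQ=\QQ$ there. By the decomposition theorem $\IC_\gamma[-\dim\Msp_\gamma]$ is therefore a summand of $q_*\QQ$. Put $\Phi=\phi_{gq-c}\QQ[\dim\Hilb_\gamma]$. Since $\dim\Hilb_\gamma=\dim\Msp_\gamma+|\gamma|-1$, (V1) shows that
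\[
(\phi_{g-c}\IC_\gamma)[\,|\gamma|-1]\quad\textrm{is a summand of}\quad q_*\Phi.
\]
By (V2) the perverse sheaf $\Phi$ is supported in $C$, and (1) follows.

For (2), take $c=g(x)$. By (1) and (V3), the stalk of $\phi_{g-c}\IC_\gamma$ at $x$ lies in degree zero, so it is a summand of $\HO^{1-|\gamma|}(q^{-1}(x),\Phi)$. Near $q^{-1}(x)$ the support of $\Phi$ lies in $C\cap q^{-1}(x)$. By (V3), $\Phi$ has no cohomology sheaves there in degrees $\leq1-|\gamma|$, so this group is zero.
\end{proof}

\subsection{Positivity}
Write $f=\Tr(W)$, and let $Z_\gamma\subset U_\gamma(r)$ be the finite set of semisimple $A$-modules of dimension vector $\gamma$. In the algebraic case, let $\Sigma_\gamma\subset Z_\gamma$ consist of the modules such that $f$ vanishes on all of their subquotients. In the analytic case let $\Sigma_\gamma=\{0_\gamma\}$, where $0_\gamma$ is the module on which all arrows act by zero.

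\begin{definition}[{\cite[Sec.3.2]{Dav}}]
\label{BPSdef}
We set $\BPS_{A,\gamma}=\HO_c(\Sigma_\gamma,(\phim{f}\IC_\gamma)|_{\Sigma_\gamma})^*$ and $\omega_{A,\gamma}=\chi(\BPS_{A,\gamma})$.
\end{definition}

The numbers in Theorem \ref{ThmB} are
\begin{equation}
\label{mdef}
m_\gamma=\sum_{x\in Z_\gamma}\mu(f,x).
\end{equation}

\begin{proposition}
\label{positivity}
Parts (1) and (2) of Theorem \ref{ThmA} hold. Moreover $m_\gamma=0$ for $|\gamma|>N$, and $\omega_{A,\gamma}\leq m_\gamma$ for all $\gamma$, with equality in the analytic case.
\end{proposition}
\begin{proof}
By (C1), the critical points of $fq$ over $U_\gamma(r)$ are the $A$-modules equipped with a generator. They lie over $Z_\gamma$, and there are none if $|\gamma|>N$. By Lemma \ref{support}(1) and (V3), each $\phi_{f-c}\IC_\gamma$ is, on $U_\gamma(r)$, a sum of skyscraper sheaves in degree zero at points of $Z_\gamma$. It is zero if $|\gamma|>N$.

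By (V4), the monodromic mixed Hodge module $\phim{f}\IC_\gamma$ is self-dual, and so its summand at each point is a self-dual monodromic mixed Hodge structure. Since $\BPS_{A,\gamma}$ is dual to the sum of the summands at points of $\Sigma_\gamma$, we obtain (1) and (2). All the numbers $\mu(f,x)$ are nonnegative, so $\omega_{A,\gamma}\leq m_\gamma$. In the analytic case $Z_\gamma\subset\{0_\gamma\}$ and $f(0_\gamma)=0$, which gives equality.
\end{proof}

\section{Morsification of Jacobi algebras}
\label{Morsesec}
If $N=0$ there is nothing left to prove, so assume that $N>0$. Let $\alpha$ be the dimension vector of the regular module $A$.

\subsection{Small perturbations}

\begin{proposition}
\label{perturb}
Let $V\in\CC Q$ and put $g=\Tr(W+V)$. If $\|V\|_{2r}$ is sufficiently small, the following hold.
\begin{enumerate}
\item There is a cyclic $(W+V)$-module of dimension $N$. Together with a generator, it can be chosen to tend to $(A,1)\in\Hilb_\alpha$ as $\|V\|_{2r}\to0$.
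\item There is no cyclic $(W+V)$-module $M$ with $N<\dim(M)\leq2N$.
\item If $|\gamma|\leq N$ then $\sum_{x\in U_\gamma(r)}\mu(g,x)=m_\gamma$.
\end{enumerate}
\end{proposition}
\begin{proof}
Only finitely many $\gamma$ are involved. By \eqref{bound}, as $\|V\|_{2r}\to0$ we have $g\to f$ uniformly on $U_\gamma(2r)$. So $gq\to fq$ with all derivatives on compact subsets of the manifold $q^{-1}(U_\gamma(2r))$. As $q$ is proper, we deduce:
\begin{itemize}
\item[($*$)] If $fq$ has no critical point over a compact set $K\subset U_\gamma(2r)$, then for small $V$ neither does $gq$.
\end{itemize}

(1) Nondegenerate critical points persist under small perturbations. By (C1) it is therefore enough to show that the critical point $(A,1)$ of $fq$ is nondegenerate. Represent it by $(\rho,v)$, and let the tangent vector $(\xi,w)$ lie in the kernel of the Hessian. The module $\rho_\xi$ has the same radius as $\rho$, so by (C2) it is an $A$-module. Since $\rho$ is the free $A$-module on $v$, there is a homomorphism $\rho\to\rho_\xi$ sending $v$ to $(w,v)$. It splits the extension, so it has the form $y\mapsto(\theta y,y)$ with $\theta\in\operatorname{Lie}(\Gl_\alpha)$. Then $w=\theta v$, and $\xi(a)=\theta\rho(a)-\rho(a)\theta$ for each arrow $a$. So $(\xi,w)$ is tangent to the orbit, and its image in the tangent space of $\Hilb_\alpha$ is zero.

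(2) By Lemma \ref{radius}, the critical points of $fq$ over $U_\gamma(2r)$ are cyclic $A$-modules, and for $|\gamma|>N$ there are none. Apply ($*$) with $K=\overline{U_\gamma(r)}$.

(3) Embed $\Msp_\gamma$ as a closed subvariety of some $\CC^m$. Choose disjoint open balls $B_x$ centred at the points $x\in Z_\gamma$, with $B_x\cap\Msp_\gamma\subset U_\gamma(r)$, and let $B_x'$ be the concentric balls of half the radius. Apply ($*$) to $K=\overline{U_\gamma(r)}\setminus\bigcup_xB'_x$. By Lemma \ref{support}(1), only points in the $B'_x$ contribute to the sum.

The restriction map $\OO(B_x)\to\OO(B_x\cap\Msp_\gamma)$ is a continuous surjection of Fr\'echet spaces, so it is open. We may therefore extend $f$ and $g$ to $B_x$ in such a way that $g\to f$ on compact sets. By Theorem \ref{index}, the graph of $df$ meets $\Ch(\IC_\gamma)$ at most above $x$, with multiplicity $\mu(f,x)$. Intersection numbers are conserved under small perturbations. So above $B'_x$ the graph of $dg$ meets $\Ch(\IC_\gamma)$ in finitely many points, of total multiplicity $\mu(f,x)$. By Theorem \ref{index} again, this total is $\sum_{y\in B'_x\cap\Msp_\gamma}\mu(g,y)$.
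\end{proof}

\subsection{Splitting extensions}
The next lemma is the only place where we use the symmetry of $Q$.

\begin{lemma}
\label{split}
Let $\|W'\|_{2r}<\infty$, and let $S_1,\ldots,S_k$ be pairwise nonisomorphic simple $W'$-modules. There is a $V'\in\CC Q$ such that, for all but finitely many $z\in\CC$, the $S_i$ are $(W'+zV')$-modules, and every extension of an $S_i$ by an $S_j$ that is a $(W'+zV')$-module splits.
\end{lemma}
\begin{proof}
Let $\rho=\bigoplus_iS_i$ and let $J\subset\CC Q$ be its annihilator, so that $\CC Q/J=\prod_i\End_\CC(S_i)$. The normal space to the orbit of $\rho$ is $E=\bigoplus_{i,j}E_{ij}$, where $E_{ij}=\Ext^1_{\CC Q}(S_i,S_j)$. By \eqref{euler} and the symmetry of $Q$ we have $\dim E_{ij}=\dim E_{ji}$. Choosing linear coordinates $x_{ij}^l$ on each $E_{ij}$, we obtain a nondegenerate quadratic form
\[
h'=\sum_{i\leq j}\sum_lx_{ij}^lx_{ji}^l
\]
on $E$. We will realise it by a potential.

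For $u\in J$, the operator $D_\xi u$ depends only on the class of $\xi$ in $E$, because $u$ acts by zero along the orbit. By the Leibniz rule, the map
\begin{equation}
\label{jet}
J\longrightarrow\bigoplus_{i,j}E_{ij}^*\otimes\Hom_\CC(S_i,S_j),\qquad u\longmapsto(\xi\mapsto D_\xi u)
\end{equation}
is a morphism of $\CC Q$-bimodules. We claim that it is surjective. The bimodules $\Hom_\CC(S_i,S_j)$ are simple and pairwise nonisomorphic, so otherwise there is a nonzero $\xi$ in some $E_{ij}$ with $D_\xi u=0$ for all $u\in J$. But then $\rho_\xi$ is a module over the semisimple algebra $\CC Q/J$, so it splits, contradicting $\xi\neq0$.

Choose linear maps $\theta_{ij}\colon S_i\to S_j$ with $\Tr(\theta_{ij}\theta_{ji})=1$. Let $u_{ij}^l\in J$ be a preimage of $x_{ij}^l\otimes\theta_{ij}$ under \eqref{jet}, and set $V'=\sum_{i\leq j}\sum_lu_{ij}^lu_{ji}^l$. As $(\rho+\xi)(u)=D_\xi u+O(\|\xi\|^2)$ for $u\in J$, we have
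\[
\Tr(V')(\rho+\xi)=h'(\xi)+O(\|\xi\|^3).
\]
So $\rho$ is a critical point of $\Tr(W'+zV')$ for every $z$, and by (C1) the $S_i$ are $(W'+zV')$-modules. The quadratic term of this invariant function descends to the form $h+zh'$ on $E$, where $h$ comes from $\Tr(W')$. This form is nondegenerate for all but finitely many $z$. For such $z$, (C2) says that every self-extension of $\rho$ satisfying the relations splits. Finally, an extension of $S_i$ by $S_j$ becomes a self-extension of $\rho$, with the same class in $E$, after adding the remaining simple modules as direct summands.
\end{proof}

\subsection{Proof of Theorems \ref{ThmA} and \ref{ThmB}}
By Proposition \ref{positivity}, it remains only to prove Theorem \ref{ThmB}.

\begin{proof}[Proof of Theorem \ref{ThmB}]
Take any $\epsilon>0$ such that Proposition \ref{perturb} holds for all $V\in\CC Q$ with $\|V\|_{2r}<\epsilon$. For such $V$ put
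\[
\sigma(V)=\sum_S\dim(S)^2,
\]
where $S$ runs over the isomorphism classes of simple $(W+V)$-modules of dimension at most $N$.

We first show that $\sigma(V)\leq N$. For any finite set of these simple modules, the direct sum $\bigoplus_SS^{\oplus\dim(S)}\cong\prod_S\End_\CC(S)$ is a cyclic $(W+V)$-module, and so are its quotients. If its dimension exceeded $N$, then by deleting simple summands one at a time we would reach a quotient with dimension in $(N,2N]$. This contradicts Proposition \ref{perturb}(2).

Now choose $V$ with $\sigma(V)$ maximal. Let $S_1,\ldots,S_k$ be the simple modules that it counts, and let $J$ be the annihilator of their sum. Apply Lemma \ref{split} to $W'=W+V$, and replace $V$ by $V+zV'$ for a generic $z$, small enough that we still have $\|V\|_{2r}<\epsilon$. The $S_i$ remain $(W+V)$-modules, and by maximality they remain the only simple ones of dimension at most $N$. Among $(W+V)$-modules, all extensions between them now split. Hence \textit{every $(W+V)$-module of dimension at most $N$ is a direct sum of copies of the $S_i$}.

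In particular, the cyclic module of Proposition \ref{perturb}(1) is a quotient of $\CC Q/J$. It has dimension $N$, while $\dim(\CC Q/J)=\sigma(V)\leq N$. So it equals $\CC Q/J$, and
\begin{equation}
\label{wedderburn}
N=\sum_{i=1}^k\dim(S_i)^2.
\end{equation}

Next we compute the Milnor numbers of $g=\Tr(W+V)$ on $U_\gamma(r)$, for $0<|\gamma|\leq N$. Let $C$ be the critical locus of $gq$ over $U_\gamma(r)$. By (C1), the points of $q(C)$ are direct sums of copies of the $S_i$, so $q(C)$ is finite. By Lemma \ref{support}(1) no other point contributes. Let $M\in q(C)$.
\begin{itemize}
\item Suppose that $M$ is simple. Near $M$ the space $\Msp_\gamma$ is smooth, with tangent space $\Ext^1_{\CC Q}(M,M)$ at $M$, and $\IC_\gamma=\QQ[\dim\Msp_\gamma]$. The self-extensions of $M$ satisfying the relations split, so by (C2) the critical point $M$ of $g$ is nondegenerate. Thus $\mu(g,M)=1$ by (V2).
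\item Suppose that $M$ is not simple, so that $\dim\End(M)\geq2$. The only $(W+V)$-module with semisimplification $M$ is $M$ itself. So $C\cap q^{-1}(M)$ is the set of generators of $M$ modulo the free action of $\Aut(M)$, and has dimension at most $|\gamma|-2$. Thus $\mu(g,M)=0$ by Lemma \ref{support}(2).
\end{itemize}
Every $S_i$ of dimension vector $\gamma$ is cyclic, and so lies in $q(C)$. By Proposition \ref{perturb}(3), $m_\gamma$ is therefore the number of such $S_i$. This also holds for $|\gamma|>N$, where both numbers are zero. We conclude that
\[
\CC Q/J\cong\prod_\gamma\Mat_{|\gamma|}(\CC)^{m_\gamma},
\]
and \eqref{wedderburn} reads $\dim(A)=\sum_\gamma|\gamma|^2m_\gamma$.

For the degeneration, choose paths $b_1,\ldots,b_N$ giving a basis of $A$. On the open subset of $\Hilb_\alpha$ where the vectors $b_lv$ form a basis, the equations $b_ib_jv=\sum_lc_{ij}^lb_lv$ define continuous functions $c_{ij}^l$. Their values at $(A,1)$ and $(\CC Q/J,1)$ are structure constants for $A$ and $\CC Q/J$. By Proposition \ref{perturb}(1), the second point tends to the first as $\epsilon\to0$.
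\end{proof}

\begin{example}
Let $Q$ have two vertices and arrows $x\colon1\to2$ and $y\colon2\to1$, and let $W=(xy)^{d+1}$ with $d\geq1$. Perturb $W$ by $V=-zxy$, with $z\neq0$ small. The simple $(W+V)$-modules are the two vertex modules, and the $d$ modules of dimension vector $(1,1)$ on which $(d+1)\Tr(xy)^d=z$. Extensions between them that satisfy the relations split. So $A$ is a degeneration of $\CC^2\times\Mat_2(\CC)^d$, and its nonzero BPS invariants are $1$, $1$ and $d$. This agrees with the calculation in \cite[Sec.3.3]{Dav}.
\end{example}

\begin{example}
Let $Q$ be the one loop quiver and let $W\in\CC[X]$ be nonconstant, with algebraic Jacobi algebra $A$. Then $m_1=\deg(W)-1=\dim(A)$ is the sum of the Milnor numbers of all critical points of $W$, while $\omega_{A,1}$ counts only those with critical value zero. In general, Theorem \ref{ThmB} shows that the two sides of the inequality in Theorem \ref{ThmA}(3) differ by
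\[
\sum_\gamma|\gamma|^2\sum_{x\in Z_\gamma\setminus\Sigma_\gamma}\mu(f,x).
\]
\end{example}

\begin{example}
\label{nonsym}
Definition \ref{BPSdef} makes sense for any finite quiver, and the proof of Proposition \ref{positivity} does not use symmetry. The dimension formula does need it. For the quiver $1\to2$ with $W=0$ we have $\dim(A)=3$, while $\sum_\gamma|\gamma|^2\omega_{A,\gamma}=2$. Here no potential splits the extension between the two simple modules.
\end{example}

\begin{thebibliography}{99}

\bibitem{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem{Bi} S. Bi, \emph{Semisimple deformations of contraction algebras for smooth threefold flops}, arXiv:2611.12490.

\bibitem{BKL} J. Bryan, S. Katz and N. C. Leung, \emph{Multiple covers and the integrality conjecture for rational curves in Calabi--Yau threefolds}, J. Algebraic Geom. \textbf{10} (2001).

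\bibitem{Dav} B. Davison, \emph{Refined invariants of flopping curves and finite-dimensional Jacobi algebras}, arXiv:1903.00659.

\bibitem{DM} B. Davison and S. Meinhardt, \emph{Cohomological Donaldson--Thomas theory of a quiver with potential and quantum enveloping algebras}, Invent. Math. \textbf{221} (2020).

\bibitem{ER} J. Engel and M. Reineke, \emph{Smooth models of quiver moduli}, Math. Z. \textbf{262} (2009).

\bibitem{Et} P. Etingof, \emph{Exploring noncommutative algebras via deformation theory}, arXiv:math/0506144.

\bibitem{HT} Z. Hua and Y. Toda, \emph{Contraction algebra and invariants of singularities}, Int. Math. Res. Not. (2018), arXiv:1601.04881.

\bibitem{JS} J. Jelisiejew and A. Smoktunowicz, \emph{On a conjecture by Michael Wemyss regarding the calculation of GV invariants}, arXiv:2602.05919.

\bibitem{KP} J. Karmazyn and S. Pan, \emph{Centres and semisimple deformations of contraction algebras}, arXiv:2611.09220.

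\bibitem{King} A. King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford \textbf{45} (1994).

\bibitem{Mas} D. Massey, \emph{A little microlocal Morse theory}, Math. Ann. \textbf{321} (2001). Numbering as in arXiv:math/0006185.

\bibitem{MS} L. Maxim and J. Sch\"urmann, \emph{Constructible sheaf complexes in complex geometry and applications}, Handbook of Geometry and Topology of Singularities III, Springer, 2022, arXiv:2105.13069.

\bibitem{MR} S. Meinhardt and M. Reineke, \emph{Donaldson--Thomas invariants versus intersection cohomology of quiver moduli}, J. Reine Angew. Math. \textbf{754} (2019).

\bibitem{Mil} J. Milnor, \emph{Singular points of complex hypersurfaces}, Ann. of Math. Studies 61, Princeton University Press, 1968.

\bibitem{Nee} A. Neeman, \emph{The topology of quotient varieties}, Ann. of Math. \textbf{122} (1985).

\bibitem{Pan} S. Pan, \emph{The $E_6$ normal forms: semisimple deformations, geometry, DT invariants, and the $E_{6,\infty}$ order}, arXiv:2610.13745.

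\bibitem{Sai} M. Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990).

\bibitem{SS} Agata Smoktunowicz and Alicja Smoktunowicz, \emph{On computing deformations of contraction algebras of type E}, arXiv:2610.10157.

\bibitem{Toda} Y. Toda, \emph{Non-commutative width and Gopakumar--Vafa invariants}, Manuscripta Math. \textbf{148} (2015).

\end{thebibliography}

\end{document}
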